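\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\tk}{{}^\kappa2}
\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Replacing the $G_0$-dichotomy]{Counterexamples and a replacement for the $G_0$-dichotomy on generalized Cantor spaces}
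\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarosa and Schlicht proved that the $G_0$-dichotomy fails for closed graphs on $\tk$ when $\kappa=\kappa^{<\kappa}$ is uncountable. We show in $\ZFC$ that it already fails for an induced subgraph of $G_0^\kappa$ on a closed set and, unless $\kappa$ is weakly compact, for a closed graph of maximum degree one. Whether another closed graph can replace $G_0^\kappa$ is independent of $\ZFC$, relative to a Woodin cardinal. If arbitrary colorings are allowed, there is no least closed obstruction.
\end{abstract}

\maketitle

\section{Introduction}

An analytic graph on a Polish space fails to have a Borel coloring with countably many colors exactly when it receives a continuous homomorphism from one fixed graph $G_0$. This is the $G_0$-dichotomy of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST}.

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The graph $G_0$ has a natural version $G_0^\kappa$ on the generalized Cantor space $\tk$. Call a graph \emph{Borel colorable} if it has a $\kappa$-Borel coloring with $\kappa$ colors. The \emph{$G_0^\kappa$-dichotomy} for a graph $G$ says that $G$ is Borel colorable or receives a continuous homomorphism from $G_0^\kappa$. Answering a question of Friedman and T\"ornquist, Casarosa and Schlicht showed that it fails for a closed graph, namely Szir\'aki's graph of wellorders under end extension \cite[Theorem 3.4]{CS}. This graph has cliques of size $\kappa$. Assuming $V=L$, they also used a Kurepa tree to find a counterexample that is an induced subgraph of $G_0^\kappa$ \cite[Theorem 4.3]{CS}. They asked whether the dichotomy holds for induced subgraphs after the Levy collapse of an inaccessible cardinal \cite[Section 6]{CS}.

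Our first result strengthens their main theorem in two ways and gives a negative answer in every model.

\begin{theorem}[see Theorems \ref{thm induced} and \ref{thm matching}]\label{intro zfc}\
\begin{enumerate}[label={\upshape(\alph*)}]
\item The $G_0^\kappa$-dichotomy fails for $G_0^\kappa\res C$ for some closed $C\subseteq\tk$.
\item It fails for some closed matching on $\tk$ if and only if $\kappa$ is not weakly compact.
\end{enumerate}
\end{theorem}

Here a \emph{matching} is a graph in which every vertex has at most one neighbor. The proofs are in Sections \ref{sec induced} and \ref{sec matching}.

Casarosa and Schlicht also asked whether, consistently, some other closed graph is least among the non-colorable closed graphs under continuous homomorphisms \cite[Question 6.1]{CS}. One can read this question for $\kappa$-Borel colorings or for arbitrary colorings, and we answer both versions. For $\kappa$-Borel colorings the answer is positive.

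\begin{theorem}[see Theorem \ref{thm least}]\label{intro least}
Suppose that $\lambda>\kappa$ is a Woodin cardinal. In any $\Col(\kappa,{<}\lambda)$-generic extension, there is a closed matching $M$ on $\kk$ such that every $\kappa$-analytic graph $G$ on $\kk$ or $\tk$ satisfies exactly one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $G$ is Borel colorable.
\item There is a continuous homomorphism from $M$ to $G$.
\end{enumerate}
\end{theorem}

Section \ref{sec least} contains the proof. In Section \ref{sec L} we show that an inaccessible cardinal does not suffice for this theorem. In fact, the dichotomy can fail for any $\kappa$ many candidates at once.

\begin{theorem}[see Theorem \ref{thm L}]\label{intro L}
Suppose that $V$ is $L$ or a $\Col(\kappa,{<}\lambda)$-generic extension of $L$, where $\lambda>\kappa$ is inaccessible in $L$. Given $\kappa$ many $\kappa$-analytic graphs that are not Borel colorable, there is a closed matching on $\kk$ that is not Borel colorable and receives no $\kappa$-Borel measurable homomorphism from any of them.
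\end{theorem}

Unless $\kappa$ is weakly compact in the model under consideration, $\kk$ can be replaced by $\tk$ in both theorems. For instance, the existence of a least closed graph on ${}^{\omega_1}2$ that is not Borel colorable is independent of $\ZFC+\mathrm{CH}$, relative to a Woodin cardinal. For arbitrary colorings, Section \ref{sec arbitrary} gives a negative answer in $\ZFC$ for every $\kappa$.

\begin{theorem}[see Theorem \ref{thm girth}]\label{intro girth}
There are closed graphs on $\tk$ of arbitrarily large odd girth that have no $\kappa$-coloring. Hence the closed graphs without $\kappa$-colorings have no least element, and no finite basis, under homomorphisms.
\end{theorem}

Our lower bounds for Borel colorings rest on the retagging method of Steel \cite{St}. For $\kappa=\omega$, Lecomte and Zelen\'y constructed closed graphs whose Borel colorings must have high rank \cite{LZ}, and Greenberg, Lecomte, Turetsky and Zelen\'y applied a variant of Steel's method to colorings \cite{GLTZ}. A version of Steel forcing for uncountable $\kappa$ appears in work of Chapman \cite{Ch}. Our matchings come from a system of conditions that is freely generated by the retagging property, and a Woodin cardinal allows one such matching to work for all graphs. Theorem \ref{intro girth} builds on the generalized Specker graphs of Erd\H{o}s and Hajnal \cite{EH}.

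\section{Preliminaries}

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. The words \emph{Borel}, \emph{analytic} and \emph{meager} refer to the $\kappa$-versions of these notions. We write $\lh(t)$ for the length of a sequence $t$, and $H(\kappa)$ for the collection of sets of hereditary size less than $\kappa$. For nonempty $K\subseteq H(\kappa)$, the space ${}^\kappa K$ has basic open sets $N_s=\{x\mid s\subseteq x\}$ for $s\in{}^{<\kappa}K$. Since $|H(\kappa)|=\kappa$, the space ${}^\kappa H(\kappa)$ is a copy of $\kk$. If $\kappa$ is not weakly compact, then $\kk$ is homeomorphic to $\tk$ by a theorem of Hung and Negrepontis \cite{HN}; see also \cite[Corollary 2.3]{LMS}.

Graphs are symmetric and irreflexive. As in \cite{CS}, a graph is \emph{closed} if it is relatively closed in the complement of the diagonal. A graph is Borel colorable if and only if the space is a union of $\kappa$ many independent Borel sets. We regard an induced subgraph as a graph on the whole space.

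By a \emph{tree} we mean a set $U\subseteq{}^{<\kappa}K\times{}^{<\kappa}K\times{}^{<\kappa}H(\kappa)$ that is closed under shortening any coordinate and under swapping the first two coordinates. Let $[U]$ be the set of triples $(x_0,x_1,z)$ of sequences of length $\kappa$ with $(x_0\res\alpha,x_1\res\alpha,z\res\alpha)\in U$ for all $\alpha<\kappa$. Let $p[U]$ be its projection to the first two coordinates. A graph is analytic if and only if it has the form $p[U]$.

Fix a set $S\subseteq{}^{<\kappa}2$ that contains an extension of each sequence in ${}^{<\kappa}2$ and at most one sequence of each length. The edges of $G_0^\kappa$ join $s\cat0\cat x$ and $s\cat1\cat x$ for $s\in S$ and $x\in\tk$. Every $G_0^\kappa$-independent Borel set is meager \cite[Lemma 2.1]{CS}.

\begin{lemma}\label{lem lex}
Suppose that $G$ is a graph on $\tk$ with no infinite lexicographically decreasing path. Then there is no Borel measurable homomorphism from $G_0^\kappa$ to $G$.
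\end{lemma}
\begin{proof}
Suppose that $f$ is one. Let $B$ be the set of $x$ that have no $G_0^\kappa$-neighbor $y$ with $f(y)\lex f(x)$. Then $B$ is Borel and independent, so it is meager. Changing finitely many digits gives only $\kappa$ many homeomorphisms. By the Baire category theorem, some connected component of $G_0^\kappa$ is therefore disjoint from $B$. Its image contains an infinite decreasing path.
\end{proof}

We next fix codes for Borel sets and a forcing relation for them. By recursion on $\eta$, let $\cC_\eta$ be the set of pairs $(s,Y)$ with $s\in{}^{<\kappa}K$ and $Y\subseteq\bigcup_{\zeta<\eta}\cC_\zeta$. Such a pair is a \emph{code} for the set
\[ B_{(s,Y)}=N_s\setminus\bigcup_{d\in Y}B_d. \]
Its \emph{subcodes} are the code itself and the subcodes of elements of $Y$. A set is Borel if and only if it has a code with at most $\kappa$ subcodes. Each such \emph{Borel code} lies in $\cC_\xi$ for some $\xi<\kappa^+$.

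An \emph{approximation order} is a partial order $P$ with a map $\sigma\colon P\to{}^{<\kappa}K$ such that $q\leq p$ implies $\sigma(q)\supseteq\sigma(p)$, descending sequences of length less than $\kappa$ have lower bounds, and every $p$ has an extension $q\leq p$ with $\sigma(q)\neq\sigma(p)$. We call $\sigma(p)$ the \emph{stem} of $p$. By recursion on codes, say that $p$ \emph{secures} $(s,Y)$ if $s\subseteq\sigma(p)$ and no $q\leq p$ secures an element of $Y$. This property passes to extensions of $p$. Let $D_{(s,Y)}$ be the dense open set of all $p$ with $\lh(\sigma(p))\geq\lh(s)$ such that either $p$ secures an element of $Y$ or no extension of $p$ does.

\begin{lemma}\label{lem truth}
Suppose that $F\subseteq P$ is downwards directed and meets $D_d$ for each subcode $d$ of $c$, and that $x=\bigcup_{p\in F}\sigma(p)$ has length $\kappa$. Then $x\in B_c$ if and only if some element of $F$ secures $c$.
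\end{lemma}
\begin{proof}
We use induction on $c=(s,Y)$. If some $p\in F$ secures $c$, then $s\subseteq x$, and by directedness no element of $F$ secures an element of $Y$. Thus $x\in B_c$. Conversely, suppose that $x\in B_c$ and pick $p\in F\cap D_c$. Then $s\subseteq\sigma(p)$, and $p$ secures no element of $Y$ by the induction hypothesis. Hence no extension of $p$ does.
\end{proof}

The following definition isolates what is needed for a retagging argument. Conditions in $P$ approximate a vertex and conditions in $Q$ approximate an edge.

\begin{definition}\label{def system}
Suppose that $(P,\sigma)$, $(Q,\sigma_0)$ and $(Q,\sigma_1)$ are nonempty approximation orders. A \emph{view} is an element of the disjoint union of $P$, $Q\times\{0\}$ and $Q\times\{1\}$. We order the three parts separately and let $\sigma(r,\epsilon)=\sigma_\epsilon(r)$. A \emph{$\xi$-system} consists of these data and relations $\unlhd_\eta$ on views, for $\eta\leq\xi$, such that:
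\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} If $v\unlhd_\eta u$, then $\sigma(v)\supseteq\sigma(u)$, and $v'\unlhd_\eta u$ for all $v'\leq v$.
\item\label{S2} If $v\unlhd_\eta u$ and $\zeta<\eta$, then $u'\unlhd_\zeta v$ for some $u'\leq u$.
\item\label{S3} For each $p\in P$, there is $r\in Q$ with $(r,0)\unlhd_\xi p$ and $(r,1)\unlhd_\xi p$.
\end{enumerate}
The system \emph{produces} $(x_0,x_1)\in({}^\kappa K)^2$ if there is a descending sequence $(r_\alpha\mid\alpha<\kappa)$ in $Q$ with $x_\epsilon=\bigcup_\alpha\sigma_\epsilon(r_\alpha)$ for $\epsilon=0,1$. It is a system \emph{for} a tree $U$ if there is a map $\sigma_2\colon Q\to{}^{<\kappa}H(\kappa)$ such that $(Q,\sigma_2)$ is an approximation order and $(\sigma_0(r),\sigma_1(r),\sigma_2(r))\in U$ for all $r\in Q$.
\end{definition}

\begin{lemma}\label{lem noncolorable}
Suppose that for each $\xi<\kappa^+$, there is a $\xi$-system that produces only edges of $G$. Then $G$ is not Borel colorable.
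\end{lemma}
\begin{proof}
We first show by induction on $\eta$ that in any system, if $v\unlhd_\eta u$ and $u$ secures $(s,Y)\in\cC_\eta$, then so does $v$. By \ref{S1}, $s\subseteq\sigma(v)$. Suppose that some $v'\leq v$ secures some $d\in Y$, and pick $\zeta<\eta$ with $d\in\cC_\zeta$. By \ref{S1} and \ref{S2}, there is $u'\leq u$ with $u'\unlhd_\zeta v'$. Then $u'$ secures $d$, contrary to the assumption on $u$.

Now suppose that $(c_i\mid i<\kappa)$ are Borel codes for sets that cover the space. Pick $\xi<\kappa^+$ such that they all lie in $\cC_\xi$, and take a $\xi$-system as in the assumption. Build a descending $\kappa$-sequence in $P$ with unbounded stems that meets $D_d$ for all subcodes $d$ of all $c_i$. By Lemma \ref{lem truth}, some $p\in P$ secures some $c_i$. Take $r$ as in \ref{S3}. Then both views of $r$ secure $c_i$. Build a descending $\kappa$-sequence below $r$ that has unbounded stems and meets $D_d$ for all subcodes $d$ of $c_i$, on both sides. It produces an edge with both endpoints in $B_{c_i}$.
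\end{proof}

\section{An induced subgraph in $\ZFC$}\label{sec induced}

We orient a sparse version of $G_0^\kappa$ and pass to its wellfounded part. Choose $s_\beta\in{}^\beta3$ for each $\beta<\kappa$ such that every $t\in{}^{<\kappa}3$ can be extended to some $s_\beta$ by appending only $2$'s. For sequences in ${}^{\leq\kappa}3$, we draw an arrow
\[ s_\beta\cat1\cat y\ \to\ s_\beta\cat0\cat y \]
for all $\beta$ and $y$. Let $X$ be the set of $x\in{}^\kappa3$ from which no infinite path $x\to x_1\to x_2\to\cdots$ starts. Such a path changes only countably many digits, so its existence is witnessed by a proper initial segment of $x$. Hence $X$ is closed. Let $G_X$ be the graph that joins two elements of $X$ if there is an arrow between them.

For $t\in{}^{\leq\kappa}3$ and a finite set $e\subseteq\lh(t)$, let $t^e$ result from $t$ by exchanging $0$ and $1$ at the places in $e$. The digit $2$ is left unchanged. Let $E(t)$ be the set of all $t^e$. A \emph{tagging} of $E(t)$ is an ordinal-valued function $\rho$ on $E(t)$ such that $w\to w'$ implies $\rho(w)>\rho(w')$. If $x\in{}^\kappa3$ and $E(x)$ has a tagging, then $E(x)\subseteq X$.

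Suppose that $\delta>\kappa\cdot\xi$ has cofinality at least $\kappa$. Let $P$ consist of the pairs $(t,\rho)$ such that $t\in{}^{<\kappa}3$, $\rho\colon E(t)\to\delta$ is a tagging and $\rho(t)\geq\kappa\cdot\xi$. The stem of $(t,\rho)$ is $t$. Define
\begin{align*}
(t\cat z,\rho')\leq(t,\rho)&\iff\rho'(w\cat z)=\rho(w)\text{ for all }w\in E(t),\\
(t\cat z,\rho')\unlhd_\eta(t,\rho)&\iff\min\{\rho'(w\cat z),\kappa\cdot\eta\}=\min\{\rho(w),\kappa\cdot\eta\}\text{ for all }w\in E(t).
\end{align*}
Let $Q$ consist of the triples $r=(t_0,t_1,\rho)$ with $t_1\to t_0$ and $(t_0,\rho),(t_1,\rho)\in P$. To the view $(r,\epsilon)$ we associate $(t_\epsilon,\rho)\in P$. Stems of views and the relations $\unlhd_\eta$ are given by the associated elements of $P$, and $r'\leq r$ means extension on both sides. If $(t_\epsilon\cat z,\rho')\leq(t_\epsilon,\rho)$, then $(t_0\cat z,t_1\cat z,\rho')\leq r$. Thus the extensions of a view correspond exactly to the extensions of the associated element of $P$.

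\begin{lemma}\label{lem steel}
This is a $\xi$-system that produces only edges of $G_X$.
\end{lemma}
\begin{proof}
Any condition can be extended by appending $2$'s and keeping the tags. Suppose that $((t_i,\rho_i)\mid i<\gamma)$ is descending, where $\gamma\leq\kappa$ is a limit, and let $t=\bigcup_it_i$. For $w\in E(t)$, the value $\rho_i(w\res\lh(t_i))$ is eventually constant, and the eventual values form a tagging of $E(t)$. For $\gamma<\kappa$ this gives lower bounds. For $\gamma=\kappa$ it shows that only edges of $G_X$ are produced. Condition \ref{S1} is immediate.

For \ref{S3}, take $(t,\rho)\in P$. After appending $2$'s, we may assume that $t=s_\beta$. For $w\in E(t)$, let $\rho'(w\cat0)=\rho(w)$. Let $\rho'(w\cat1)=\rho(w)$ if $\rho(w)<\kappa\cdot\xi$, and $\rho'(w\cat1)=\rho(w)+1$ otherwise. The only arrow that changes the last digit is $t\cat1\to t\cat0$. Since $\rho(t)\geq\kappa\cdot\xi$, the function $\rho'$ is a tagging, and $r=(t\cat0,t\cat1,\rho')$ witnesses \ref{S3}.

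For \ref{S2}, suppose that $(t\cat z,\rho')\unlhd_\eta(t,\rho)$ and $\zeta<\eta$. Call $a\in E(t\cat z)$ \emph{low} if $\rho'(a)<\kappa\cdot\zeta$. If $a$ is not low, let $o(a)$ be the order type of $\ran(\rho')\cap[\kappa\cdot\zeta,\rho'(a))$. Since $|E(t\cat z)|<\kappa$, we have $o(a)<\kappa$, and so
\begin{equation}\label{eq o}
\kappa\cdot\zeta+o(a)\leq\rho'(a)\quad\text{and}\quad\kappa\cdot\zeta+o(a)<\kappa\cdot\eta.
\end{equation}
Pick $\Theta<\delta$ above $\kappa\cdot\eta$ and above all values of $\rho$. For $a=w\cat y$ with $w\in E(t)$, let
\[
\rho^*(a)=\begin{cases}
\rho'(a)&\text{if $a$ is low,}\\
\kappa\cdot\zeta+o(a)&\text{if $a$ is not low and $y\lex z$,}\\
\rho(w)&\text{if $a$ is not low and $y=z$,}\\
\Theta+o(a)&\text{if $a$ is not low and $z\lex y$.}
\end{cases}
\]
All values lie below $\delta$. The assumption on $\rho$ and $\rho'$ implies that $\rho^*(w\cat z)=\rho(w)$ for all $w\in E(t)$, and that $\rho^*(a)\geq\kappa\cdot\zeta$ whenever $a$ is not low. Therefore $(t\cat z,\rho^*)$ witnesses \ref{S2}, provided that $\rho^*$ is a tagging.

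Suppose that $a\to a'$. If $a'$ is low, then clearly $\rho^*(a)>\rho^*(a')$. Otherwise neither is low. The tail $y$ does not increase lexicographically along an arrow. If $a$ and $a'$ fall under the same case, the inequality is inherited from $\rho'$ or $\rho$. If only $a$ falls under the last case, it follows from the choice of $\Theta$. In the remaining situation, $a=w\cat z$ and $a'$ falls under the second case. Then \eqref{eq o} gives $\rho^*(a')<\min\{\rho'(a),\kappa\cdot\eta\}\leq\rho(w)=\rho^*(a)$.
\end{proof}

\begin{theorem}\label{thm induced}
There is a closed set $C\subseteq\tk$ such that $G_0^\kappa\res C$ is not Borel colorable and receives no Borel measurable homomorphism from $G_0^\kappa$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem noncolorable} and \ref{lem steel}, $G_X$ is not Borel colorable. We embed it into $G_0^\kappa$ by a variant of \cite[Lemma 2.2]{CS}. Let $b_0=000$, $b_1=100$ and $b_2=011$. Define $F\colon{}^{\leq\kappa}3\to{}^{\leq\kappa}2$ by $F(\emptyset)=\emptyset$, unions at limits, and
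\[ F(t\cat i)=F(t)\cat v_\beta\cat b_i\qquad\text{for }t\in{}^\beta3, \]
where $v_\beta$ is chosen with $F(s_\beta)\cat v_\beta\in S$. The length of $F(t)$ depends only on that of $t$, and $F$ maps ${}^\kappa3$ homeomorphically onto a closed set. So $C=F[X]$ is closed.

The sequences $F(x)$ and $F(x')$ differ in exactly one digit if and only if $x$ and $x'$ differ at exactly one place $\beta$ and take the values $0$ and $1$ there. In this case, they are adjacent if and only if $F(x\res\beta)\cat v_\beta\in S$. Since $S$ has at most one element of each length, this means that $x\res\beta=s_\beta$. Hence $F$ is an isomorphism between $G_X$ on $X$ and $G_0^\kappa\res C$ on $C$, and it turns arrows into lexicographically decreasing edges. Thus $G_0^\kappa\res C$ is not Borel colorable, and Lemma \ref{lem lex} applies to it.
\end{proof}

\section{A closed matching}\label{sec matching}

We now build a $\xi$-system by adding formal witnesses to Definition \ref{def system}. The stem of a view will record the steps that led to it, much as a run does in Ash's labelling systems \cite{Ash}.

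Fix an ordinal $\xi$. We inductively generate \emph{vertex terms} and \emph{edge terms}. These are nonempty sequences of length less than $\kappa$. A vertex term $t$ has one view $(t,0)$, and an edge term $t$ has two views $(t,0)$ and $(t,1)$. Let $(t',\epsilon)\leq(t,\epsilon)$ if $t'\supseteq t$. The rules assign a \emph{predecessor} to some views, and they declare some views \emph{active} with a certain \emph{level}. All other views are inactive. We write $v\unlhd_\eta u$ if $v\leq w$ for some active view $w$ of level $\eta$ whose predecessor is $u$.
\begin{enumerate}[label={\upshape(T\arabic*)}]
\item\label{T1} The one-element sequence $\langle(0,\xi)\rangle$ is a vertex term. Its view is the \emph{root}.
\item\label{T2} If $t$ is a vertex term, then $\langle(1,t)\rangle$ is an edge term. Both of its views are active of level $\xi$ with predecessor $(t,0)$.
\item\label{T3} If $t$ is a term, then $t'=t\cat\langle(2,0)\rangle$ is a term of the same kind. Each view $(t',\epsilon)$ has predecessor $(t,\epsilon)$.
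\item\label{T4} If $v\unlhd_\eta(t,\epsilon)$ and $\zeta<\eta$, then $t'=t\cat\langle(3,(\epsilon,v,\zeta))\rangle$ is a term of the same kind as $t$. The view $(t',\epsilon)$ is active of level $\zeta$ with predecessor $v$. If $t$ is an edge term, then $(t',1-\epsilon)$ has predecessor $(t,1-\epsilon)$.
\item\label{T5} A sequence of limit length less than $\kappa$ whose nonempty proper initial segments are terms is a term of the same kind as these.
\end{enumerate}
Each term is generated by a unique rule, so these assignments are unambiguous. Let $W_\xi$ be the set of views. The generation stops after $\kappa$ stages, so $W_\xi\in V_\lambda$ for any inaccessible $\lambda>\kappa,\xi$. The set $W_\xi$ is unchanged by ${<}\kappa$-closed forcing. It is computed correctly by transitive models of $\ZFC$ that contain $\kappa$ and $\xi$ and are closed under sequences of length less than $\kappa$.

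The \emph{history} $h(v)$ of a view $v$ is a sequence of fewer than $\kappa$ views that ends with $v$. For the root, let $h(v)=\langle v\rangle$. If $v$ has predecessor $u$, let $h(v)=h(u)\cat\langle v\rangle$. In case \ref{T5}, let $h(v)=(\bigcup_{u>v}h(u))\cat\langle v\rangle$. An induction along the generation of terms shows that this is well defined and that:
\begin{enumerate}[label={\upshape(H\arabic*)},series=hist]
\item\label{H1} If $v\leq u$ or $v\unlhd_\eta u$, then $h(v)\supseteq h(u)$.
\item\label{H2} Any initial segment of $h(v)$ with last entry $u$ equals $h(u)$.
\end{enumerate}
Every history starts with the root, so the sets $W_\xi$ are pairwise disjoint. The next property will make our graph closed.
\begin{enumerate}[resume*=hist]
\item\label{H3} Suppose that the edge term $t'$ extends the term $t$ by one entry. Let $w_\epsilon$ be the entry that immediately follows $h(t,\epsilon)$ in $h(t',\epsilon)$. Then at least one of $w_0$ and $w_1$ is inactive, and if $w_\epsilon$ is inactive, then $w_\epsilon=(t',\epsilon)$.
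\end{enumerate}
This is clear for \ref{T3}. In \ref{T4}, $w_\epsilon$ is the active view that witnesses $v\unlhd_\eta(t,\epsilon)$, while $w_{1-\epsilon}=(t',1-\epsilon)$ is inactive.

We merge all $\xi<\kappa^+$ into one space by replacing views with labels. A \emph{labeling} is any function $\ell\colon\bigcup_{\xi<\kappa^+}W_\xi\to H(\kappa)$. Given $\ell$, define $\bar\ell(t)\in H(\kappa)$ for terms $t$ and stems $\sigma(v)\in{}^{<\kappa}H(\kappa)$ by simultaneous recursion:
\begin{itemize}
\item $\sigma(v)$ results from $h(v)$ by replacing each entry $(t,\epsilon)$ with $(\bar\ell(t),\epsilon)$.
\item $\bar\ell(t)$ lists, for each view $v$ of $t$ in turn, the label $\ell(v)$, whether $v$ is active, and the sequence $\sigma(v)$ without its last entry.
\end{itemize}
Thus $\bar\ell(t)$ determines the stems of all views of $t$. With these stems, the vertex terms and edge terms for $\xi$ form a $\xi$-system. Indeed, \ref{T3}, \ref{T5} and \ref{H1} give approximation orders and \ref{S1}, while \ref{T4} gives \ref{S2} and \ref{T2} gives \ref{S3}.

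\begin{definition}
A \emph{thread} is a sequence $(a_i\mid0<i<\kappa)$ such that whenever $0<\gamma<\kappa$, there is an edge term $t$ of length $\gamma$ with $a_i=\bar\ell(t\res i)$ for $0<i\leq\gamma$. The term $t$ and its ordinal $\xi<\kappa^+$ may depend on $\gamma$. The stem $s_i^\epsilon=\sigma(t\res i,\epsilon)$ depends only on $a_i$ and $\epsilon$. The \emph{endpoints} of the thread are $x_\epsilon=\bigcup_is_i^\epsilon$ for $\epsilon=0,1$. Let $M_\ell$ be the graph on ${}^\kappa H(\kappa)$ that joins the two endpoints of each thread.
\end{definition}

\begin{proposition}\label{prop matching}
For every labeling $\ell$, the graph $M_\ell$ is a closed matching that is not Borel colorable.
\end{proposition}
\begin{proof}
Given a thread, let $\alpha_i^\epsilon$ be the last position in $s_i^\epsilon$. Then $x_\epsilon(\alpha_i^\epsilon)=(a_i,\epsilon)$, and $i\mapsto\alpha_i^\epsilon$ is strictly increasing and continuous. By \ref{T2}, the endpoints first differ at $\alpha_1^0=\alpha_1^1$. In particular, $M_\ell$ is irreflexive. Each of the above $\xi$-systems produces only edges of $M_\ell$, so $M_\ell$ is not Borel colorable by Lemma \ref{lem noncolorable}.

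Suppose that $x$ is endpoint $\epsilon$ of a thread $(a_i)$ and endpoint $\epsilon'$ of a thread $(a_i')$. The two associated sets of positions are closed unbounded in $\kappa$, so their intersection is unbounded. Hence $\epsilon=\epsilon'$, and for unboundedly many $i$ there is $i'$ with $a_i=a'_{i'}$. Since $a_i$ determines $s_i^{1-\epsilon}$, the other endpoints agree. Thus $M_\ell$ is a matching.

To see that $M_\ell$ is closed, suppose that $x_0\neq x_1$ and that $(x_0,x_1)$ lies in the closure of the set of ordered pairs of endpoints. Call a thread \emph{$\beta$-close} if its endpoints extend $x_0\res\beta$ and $x_1\res\beta$, respectively. Such threads exist for all $\beta<\kappa$. By recursion on $i$, we find increasing $\beta_i<\kappa$ such that all $\beta_i$-close threads have the same entries up to and including the $i$-th.

For $i=1$, take $\beta_1$ above the first difference of $x_0$ and $x_1$. Suppose that $\beta_i$ is given. Then $\alpha_i^0$ and $\alpha_i^1$ are the same for all $\beta_i$-close threads. By \ref{H3}, $a_{i+1}$ can be read off from the digits of the two endpoints at $\alpha_i^0+1$ and $\alpha_i^1+1$, respectively. So take $\beta_{i+1}>\beta_i$ above these positions. If $i$ is a limit, then $\alpha_i^0=\sup_{k<i}\alpha_k^0$ is the same for all threads that are $\beta_k$-close for every $k<i$. The entry $a_i$ can be read off at this position, so take $\beta_i$ above it and above all $\beta_k$.

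The common values $a_i$ form a thread, since each proper initial segment of this sequence is an initial segment of a thread. Its stem $s_i^\epsilon$ is extended by endpoint $\epsilon$ of every $\beta$-close thread with $\beta\geq\beta_i$. Hence $s_i^\epsilon\subseteq x_\epsilon$, and so $(x_0,x_1)\in M_\ell$.
\end{proof}

\begin{theorem}\label{thm matching}
If $\kappa$ is not weakly compact, there is a closed matching on $\tk$ that is not Borel colorable and receives no Borel measurable homomorphism from $G_0^\kappa$. If $\kappa$ is weakly compact, every closed matching on $\tk$ is Borel colorable.
\end{theorem}
\begin{proof}
In the first case, transfer any $M_\ell$ to $\tk$ by a homeomorphism and apply Lemma \ref{lem lex}.

Suppose that $\kappa$ is weakly compact and $M$ is a closed matching on $\tk$. Let $A_\alpha$ be the set of $x$ that have a neighbor first differing from $x$ at $\alpha$. Suppose that $x$ is in the closure of $A_\alpha$. Consider the sequences $y\res\beta$ such that $\beta<\kappa$ and for some $x'\supseteq x\res\beta$, the pair $(x',y)$ is an edge with first difference $\alpha$. They form a subtree of ${}^{<\kappa}2$ of height $\kappa$. This tree has a cofinal branch, which witnesses $x\in A_\alpha$ because $M$ is closed. So $A_\alpha$ is closed. The sets $\{x\in A_\alpha\mid x(\alpha)=i\}$ for $\alpha<\kappa$ and $i<2$, together with the complement of their union, are independent Borel sets that cover $\tk$.
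\end{proof}

The following notion provides homomorphisms from $M_\ell$ to analytic graphs.

\begin{definition}
A \emph{$\xi$-map} into a tree $U$ is a function on $W_\xi$ of the form $m(t,\epsilon)=(\varphi(t,\epsilon),\psi(t))$, with values in ${}^{<\kappa}K\times{}^{<\kappa}H(\kappa)$, such that:
\begin{enumerate}[label={\upshape(M\arabic*)}]
\item\label{M1} $h(u)\subsetneq h(v)$ implies $\varphi(u)\subsetneq\varphi(v)$.
\item\label{M2} For edge terms, $t\subsetneq t'$ implies $\psi(t)\subsetneq\psi(t')$.
\item\label{M3} $(\varphi(t,0),\varphi(t,1),\psi(t))\in U$ for every edge term $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem free}
If there is a $\xi$-system for $U$, then there is a $\xi$-map into $U$.
\end{lemma}
\begin{proof}
By recursion, we assign conditions $\iota(t)\in P$ to vertex terms and $\iota(t)\in Q$ to edge terms so that the induced map on views preserves $\leq$ and each $\unlhd_\eta$. In case \ref{T1}, take any element of $P$. In \ref{T2}, apply \ref{S3} to $\iota(t)$. In \ref{T3}, take $\iota(t)$. In \ref{T4}, apply \ref{S2} to $\iota(v)\unlhd_\eta\iota(t,\epsilon)$ and $\zeta$. In \ref{T5}, take a lower bound of the earlier values. In every case, extend the chosen condition once more so that each of its stems, including $\sigma_2$, becomes longer. By \ref{S1}, the required relations persist. Let $\varphi(v)$ be the stem of $\iota(v)$. Let $\psi(t)=\sigma_2(\iota(t))$ for edge terms and $\psi(t)=\emptyset$ for vertex terms. Then \ref{M2} and \ref{M3} are immediate, and \ref{M1} follows by induction from the definition of histories.
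\end{proof}

\begin{lemma}\label{lem hom}
Suppose that $p[U]$ is a graph and $m_\xi$ is a $\xi$-map into $U$ for each $\xi<\kappa^+$. Let $m=\bigcup_\xi m_\xi$, and suppose that $\ell$ is a labeling such that $\ell(u)=\ell(v)$ implies $m(u)=m(v)$. Then there is a continuous homomorphism from $M_\ell$ to $p[U]$. This applies to $\ell=m$, so $p[U]$ is not Borel colorable.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be the components of $m$. The last entry of $\sigma(v)$ determines $\ell(v)$, so we can define $\Phi(\sigma(v))=\varphi(v)$. By \ref{H2} and \ref{M1}, the domain of $\Phi$ is closed under initial segments of successor length, and $\Phi$ preserves proper inclusion. Let $f(x)$ be the union of all $\Phi(s)$ with $s\subseteq x$, padded to length $\kappa$ with a fixed element of $K$ if necessary.

If $x\res(\beta+1)\notin\dom(\Phi)$ for some $\beta$, then $f$ is constant on $N_{x\res(\beta+1)}$. Otherwise the lengths of $\Phi(x\res(\beta+1))$ are unbounded in $\kappa$. In both cases $f$ is continuous at $x$.

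Given a thread $(a_i)$ with endpoints $x_0$ and $x_1$, let $z_i=\psi(t)$ for any $t$ with $\bar\ell(t)=a_i$. These sequences are well defined and strictly increasing, and $(\Phi(s_i^0),\Phi(s_i^1),z_i)\in U$ for all $i$. Hence $(f(x_0),f(x_1),\bigcup_iz_i)\in[U]$.
\end{proof}

\section{A least graph}\label{sec least}

In this section, $\lambda>\kappa$ is inaccessible and $g$ is $\Col(\kappa,{<}\lambda)$-generic over $V$. For $\kappa<\nu<\lambda$, write $\PP_\nu=\Col(\kappa,{<}\nu)$ and $g_\nu=g\cap\PP_\nu$. In $V[g]$ we have $\lambda=\kappa^+$, and every tree lies in some $V[g_\nu]$. Since $\tk$ is a retract of $\kk$, it suffices to consider graphs on $\kk$. We first prove a converse to Lemma \ref{lem hom}. The codes $c_\eta(u)$ in the proof play the role of Scott sentences for forcing conditions. Stern used similar invariants to study Borel sets \cite{Ste}.

\begin{lemma}\label{lem levy}
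Suppose that $U\in V[g_\nu]$ is a tree and that in $V[g]$, $p[U]$ is a graph that is not Borel colorable. Then $V[g_\nu]$ contains a $\xi$-map into $U$ for every $\xi<\lambda$.
\end{lemma}
\begin{proof}
Work in $V[g_\nu]$. By Lemma \ref{lem free}, it suffices to find a $\xi$-system for $U$. The remaining forcing $\PP=\Col(\kappa,[\nu,\lambda))$ is ${<}\kappa$-closed and weakly homogeneous. By homogeneity, its largest condition $1$ forces that $p[U]$ is not Borel colorable, and decides for each $c\in\cC_\xi$ whether $B_c$ is independent. Let $I$ be the set of $c\in\cC_\xi$ for which independence is forced.

Since $|\cC_\xi|<\lambda$, the set $I$ becomes a set of at most $\kappa$ Borel codes in the extension. Hence there is a name $\dot x$ for an element of $\kk$ such that $1\Vdash\dot x\notin B_c$ for all $c\in I$. For each $c\in\cC_\xi\setminus I$, choose names such that
\[ 1\Vdash(\dot x_0^c,\dot x_1^c,\dot x_2^c)\in[U]\ \text{ and }\ \dot x_0^c,\dot x_1^c\in B_c. \]
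Let $P$ be the set of pairs $(p,s)$ with $p\in\PP$, $s\in{}^{<\kappa}\kappa$ and $p\Vdash s\subseteq\dot x$. The stem is $s$. Let $Q$ be the set of tuples $(c,p,s_0,s_1,s_2)$ such that $c\in\cC_\xi\setminus I$, $p\in\PP$, and for each $k<3$, $s_k$ has length less than $\kappa$ and $p\Vdash s_k\subseteq\dot x_k^c$. Let $\sigma_k$ select $s_k$. To extend a condition, keep $c$ fixed, strengthen $p$ and extend the sequences. These are approximation orders, and $(s_0,s_1,s_2)\in U$ for each element of $Q$.

Each view $v$ comes with a condition $p_v\in\PP$ and a name $\dot y_v$. The latter is $\dot x$ for $v\in P$, and $\dot x_\epsilon^c$ for $v=((c,p,s_0,s_1,s_2),\epsilon)$.

\begin{claim*}
If $v$ secures a code $d$, then $p_v\Vdash\dot y_v\in B_d$. If $p_v\Vdash\dot y_v\in B_d$, then some extension of $v$ secures $d$.
\end{claim*}
\begin{proof}
Let $g'$ be $\PP$-generic with $p_v\in g'$, and let $F=\{u\leq v\mid p_u\in g'\}$. Then $F$ is directed and the union of its stems is $\dot y_v^{g'}$. If $D$ is a dense set of views in $V[g_\nu]$, then $\{p_u\mid u\leq v,\ u\in D\}$ is dense below $p_v$, so $F$ meets $D$. Both statements now follow from Lemma \ref{lem truth}.
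\end{proof}

For a view $u$ and $\eta\leq\xi$, let $c_\eta(u)=(\sigma(u),Y)$, where $Y$ is the set of $d\in\bigcup_{\zeta<\eta}\cC_\zeta$ that are secured by no extension of $u$. Then $c_\eta(u)\in\cC_\eta$ and $u$ secures $c_\eta(u)$. Define $v\unlhd_\eta u$ to mean that $v$ secures $c_\eta(u)$.

Condition \ref{S1} is clear. For \ref{S2}, suppose that $v$ secures $c_\eta(u)=(\sigma(u),Y)$ and $\zeta<\eta$. Since $v$ also secures $c_\zeta(v)$, we have $c_\zeta(v)\notin Y$. So some $u'\leq u$ secures $c_\zeta(v)$, as required. For \ref{S3}, take $u\in P$ and let $c=c_\xi(u)$. By the claim, $p_u\Vdash\dot x\in B_c$, so $c\notin I$. Applying the second part of the claim to each side in turn, we extend $(c,1,\emptyset,\emptyset,\emptyset)$ to a condition both of whose views secure $c$.
\end{proof}

By Lemmas \ref{lem hom} and \ref{lem levy}, every analytic graph in $V[g]$ that is not Borel colorable receives a continuous homomorphism from some $M_\ell$. It remains to find one labeling for all graphs. We let it record the maps for all trees with names below a cardinal $\mu$, and reach the other trees by elementary embeddings with critical point $\mu$.

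We use the following property of a Woodin cardinal $\lambda$ \cite[Theorem 26.14]{Ka}. For each $A\subseteq V_\lambda$, there are unboundedly many $\mu<\lambda$ such that for every $\gamma<\lambda$, there is an elementary embedding $j\colon V\to N$ into an inner model, definable in $V$, with critical point $\mu$ and
\begin{equation}\label{eq woodin}
j(\mu)>\gamma,\qquad V_\gamma\subseteq N,\qquad j(A)\cap V_\gamma=A\cap V_\gamma.
\end{equation}

\begin{theorem}\label{thm least}
Suppose that $\lambda$ is a Woodin cardinal. In $V[g]$, there is a labeling $\ell$ such that an analytic graph receives a continuous homomorphism from $M_\ell$ if and only if it is not Borel colorable.
\end{theorem}
\begin{proof}
We begin in $V$. Let $A$ be the set of triples $a=(\nu,p,\dot U)\in V_\lambda$ such that $\kappa<\nu<\lambda$, $\dot U$ is a $\PP_\nu$-name, and $p\in\PP_\nu$ forces that $\dot U$ is a tree into which there is a $\xi$-map for every $\xi<\lambda$. For $a\in A$ and $\xi<\lambda$, choose a $\PP_\nu$-name $\tau(a,\xi)$ that $p$ forces to be such a map. For $v\in W_\xi$, let
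\[ \Lambda(v)=\{(a,q,b)\mid a=(\nu,p,\dot U)\in A,\ q\leq p,\ b\in H(\kappa),\ q\Vdash_{\PP_\nu}\tau(a,\xi)(\check v)=\check b\}. \]
Fix $\mu>\kappa$ as above for this $A$. In $V[g]$, the set $V_{\mu+1}$ of the ground model has size $\kappa$, and the sets $W_\xi$ are the same as in $V$. So there is a labeling $\ell\in V[g]$ with
\[ \ell(u)=\ell(v)\iff\Lambda(u)\cap V_\mu=\Lambda(v)\cap V_\mu. \]

By Proposition \ref{prop matching}, no Borel colorable graph receives a continuous homomorphism from $M_\ell$. Suppose that $p[U]$ is a graph in $V[g]$ that is not Borel colorable. By Lemma \ref{lem levy}, there is $a=(\nu,p,\dot U)\in A$ with $p\in g_\nu$ and $\dot U^{g_\nu}=U$. Pick a limit ordinal $\gamma<\lambda$ with $a,\PP_\nu,H(\kappa)\in V_\gamma$, and take $j\colon V\to N$ as in \eqref{eq woodin}. Then $j(\kappa)=\kappa$, the model $N$ computes $\PP_\nu$ and $H(\kappa)$ correctly, $g_\nu$ is generic over $N$, and $a\in j(A)$.

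For $\xi<\lambda$, let $n_\xi$ be the interpretation of the name $j(\tau)(a,j(\xi))$ by $g_\nu$. In $N[g_\nu]$, this is a $j(\xi)$-map into $U$, and its domain is $j(W_\xi)$. Define
\[ m_\xi(v)=n_\xi(j(v))\qquad\text{for }v\in W_\xi. \]
We have $j((t,\epsilon))=(j(t),\epsilon)$. Moreover, $j$ maps edge terms to edge terms and preserves proper inclusion of terms and of histories. Hence $m_\xi$ satisfies \ref{M1}--\ref{M3} and is a $\xi$-map into $U$.

By Lemma \ref{lem hom}, it remains to show that $m_\xi(u)=m_{\xi'}(v)$ whenever $u\in W_\xi$, $v\in W_{\xi'}$ and $\ell(u)=\ell(v)$. Applying $j$ to the equation $\Lambda(u)\cap V_\mu=\Lambda(v)\cap V_\mu$ and using \eqref{eq woodin}, we get
\[ j(\Lambda)(j(u))\cap V_\gamma=j(\Lambda)(j(v))\cap V_\gamma. \]
Let $b=m_\xi(u)\in H(\kappa)$. By the forcing theorem for $N$, there is $q\in g_\nu$ such that $(a,q,b)$ belongs to the left side. Then it belongs to the right side, and therefore $m_{\xi'}(v)=b$.
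\end{proof}

\section{No small basis in $L$ and its Levy collapse}\label{sec L}

We now diagonalize against given graphs. We attach to each vertex of $G_X$ a bound for its rank, taken from a set of ordinals with very long gaps.

\begin{theorem}\label{thm L}
Suppose that $V=L$, or that $V=L[g]$, where $g$ is $\Col(\kappa,{<}\lambda)$-generic over $L$ and $\lambda>\kappa$ is inaccessible in $L$. Suppose that $(G_i\mid i<\kappa)$ are analytic graphs on $\kk$ that are not Borel colorable. Then there is a labeling $\ell$ such that no $G_i$ has a Borel measurable homomorphism to $M_\ell$.
\end{theorem}
\begin{proof}
Fix a sequence $\vec U=(U_i\mid i<\kappa)$ of trees with $G_i=p[U_i]$. In both cases, $H(\kappa)=L_\kappa$. Inside models of $\ZFC^-$, we express Borel colorability by means of Borel codes.

\begin{claim*}
There is an unbounded set $A\subseteq\kappa^+$ of ordinals of cofinality $\kappa$, $\Sigma_1$-definable with parameters over $H(\kappa^+)$, with the following property. For every $y\subseteq\kappa$, there are $\nu<\kappa^+$ and a transitive model $N$ of $\ZFC^-$ containing $\kappa,\vec U,y,\nu$ such that $|\nu|^N=\kappa$, $A\cap N\subseteq\nu+1$, and $N$ satisfies that no $p[U_i]$ is Borel colorable.
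\end{claim*}
\begin{proof}
Suppose first that $V=L$. Let $A$ be the set of $\delta\in(\kappa,\kappa^+)$ of cofinality $\kappa$ such that $\vec U\in L_\delta$ and $L_\delta$ is a model of $\ZFC^-$ in which all sets have size at most $\kappa$ and no $p[U_i]$ is Borel colorable. This is a $\Sigma_1$ definition. The set $A$ is unbounded, since it contains all sufficiently large $\delta<\kappa^+$ of cofinality $\kappa$ with $L_\delta\prec L_{\kappa^+}$. Given $y$, pick $\nu\in(\kappa,\kappa^+)$ with $y\in L_\nu$, and let $N=L_\delta$ for the least $\delta\in A$ above $\nu$.

Now suppose that $V=L[g]$. Pick $\nu_0\in(\kappa,\lambda)$ with $\vec U\in L[g']$, where $g'=g_{\nu_0}$. Let $A$ be the set of $\delta\in(\nu_0,\lambda)$ such that $L_\delta[g']$ is a model of $\ZFC$, is closed under sequences of length less than $\kappa$, and contains $g'$, $\vec U$ and a $\xi$-map into $U_i$ for all $\xi<\delta$ and $i<\kappa$. Such $\delta$ have cofinality $\kappa$. The closure condition holds if and only if there is a surjection $e\colon\kappa\to L_\delta[g']$ with $e\circ t\in L_\delta[g']$ for all $t\in{}^{<\kappa}\kappa$. Hence $A$ is $\Sigma_1$-definable.

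By Lemma \ref{lem levy}, $L_\lambda[g']=V_\lambda^{L[g']}$ contains the required maps for all $\xi<\lambda$. So $A$ contains all sufficiently large $\delta<\lambda$ that have cofinality $\kappa$ in $L[g']$ and satisfy $V_\delta^{L[g']}\prec V_\lambda^{L[g']}$. Thus $A$ is unbounded.

Given $y$, pick $\nu_0\leq\nu_1<\nu<\lambda$ with $y\in L_\nu[g_{\nu_1}]$. Let $\delta$ be the least element of $A$ above $\nu$. Let $N$ be the $\Col(\kappa,[\nu_0,\nu])$-generic extension of $L_\delta[g']$ given by $g$. Then $N$ is a model of $\ZFC+\kappa^{<\kappa}=\kappa$ of height $\delta$, $y\in N$ and $|\nu|^N=\kappa$. It contains $\xi$-maps into each $U_i$ for all $\xi<\delta$. By Lemma \ref{lem hom} applied in $N$, no $p[U_i]$ is Borel colorable there.
\end{proof}

Let $\mathrm{WO}_A$ be the set of $a\in\tk$ that code, via a pairing function, a wellorder $<_a$ of $\kappa$ whose order type $\otp(a)$ lies in $A$. Subsets of $\tk$ that are $\Sigma_1$-definable with parameters over $H(\kappa^+)$ are analytic \cite[Section 2]{Lu}. So $\mathrm{WO}_A$ is the projection of a closed set $C\subseteq\tk\times\kk$.

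Using the notation of Section \ref{sec induced}, let $G_A$ be the graph on $\tk\times{}^\kappa3={}^\kappa(2\times3)$ that joins $(a,x_0)$ and $(a,x_1)$ whenever $a\in\mathrm{WO}_A$, $x_1\to x_0$ and $E(x_0)$ has a tagging with values below $\otp(a)$.

\begin{claim*}
There is a continuous homomorphism from some $M_\ell$ to $G_A$.
\end{claim*}
\begin{proof}
An edge as above is witnessed by the place $\beta_0$ where $x_0$ and $x_1$ differ, some $w$ with $(a,w)\in C$, and a function $\pi\colon[\kappa]^{<\omega}\to\kappa$ such that $x_0^e\to x_0^{e'}$ implies $\pi(e')<_a\pi(e)$. Code these by $z(\beta)=(\beta_0,w(\beta),\pi\res[\beta]^{<\omega})$. The set of resulting triples $((a,x_0),(a,x_1),z)$ is closed. Let $U$ be the least tree that contains all triples of their proper initial segments. Then $p[U]=G_A$.

Given $\xi<\kappa^+$, fix $(a,w)\in C$ with $\delta=\otp(a)>\kappa\cdot\xi$. Take the $\xi$-system of Lemma \ref{lem steel} for this $\delta$, and replace each stem $t$ by $(a\res\lh(t),t)$. A condition $r=(t_0,t_1,\rho)\in Q$ determines $\beta_0$. For finite $e\subseteq\lh(t_0)$, let $\pi(e)$ be the element of $\kappa$ at position $\rho(t_0^e)$ in $<_a$. This determines $z\res\lh(t_0)$, which we take as $\sigma_2(r)$. The map $\sigma_2$ is monotone. By appending $\kappa$ many $2$'s to $t_0$ and $t_1$, we see that $(\sigma_0(r),\sigma_1(r),\sigma_2(r))\in U$. So we have a $\xi$-system for $U$, and the claim follows from Lemmas \ref{lem free} and \ref{lem hom}.
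\end{proof}

It now suffices to show that there is no Borel measurable homomorphism $f$ from any $G_i$ to $G_A$. Suppose otherwise. Let $y\subseteq\kappa$ code a list of Borel codes for the $f$-preimages of the basic open sets. Take $\nu$ and $N$ as in the first claim. The evaluation of codes is absolute, so $f(u)\in N$ for all $u\in\kk\cap N$.

For $x\in X$, let $\rk(x)=\sup\{\rk(x')+1\mid x\to x'\}$, and let $R_\alpha=\{x\in X\mid\rk(x)<\alpha\}$. Then $R_0=\emptyset$, the sequence is continuous at limits, and $x\in R_{\alpha+1}$ if and only if $x^{\{\beta\}}\in R_\alpha$ for all $\beta$ with $s_\beta\cat1\subseteq x$. Since $|\nu|^N=\kappa$, this recursion yields in $N$ a sequence of Borel codes for the sets $R_\alpha$ with $\alpha\leq\nu$. Hence $N$ also has a sequence of Borel codes for the sets
\[ Z_\alpha=f^{-1}[\tk\times(R_{\alpha+1}\setminus R_\alpha)]\quad(\alpha<\nu),\qquad Z_\nu=\kk\setminus\bigcup_{\alpha<\nu}Z_\alpha. \]
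Suppose that $(u,u')\in p[U_i]$ holds in $N$. Then it holds in $V$, so $f(u)=(a,x)$ and $f(u')=(a,x')$ are adjacent in $G_A$. The ranks of $x$ and $x'$ are distinct and lie below $\otp(a)$. Since $a\in N$, we have $\otp(a)\in A\cap N$ and thus $\otp(a)\leq\nu$. So $u$ and $u'$ lie in different sets $Z_\alpha$. Therefore $p[U_i]$ is Borel colorable in $N$, a contradiction.
\end{proof}

Both models satisfy $2^\kappa=\kappa^+$. So in these models, every basis for the closed graphs on $\kk$ that are not Borel colorable has the largest possible size $2^\kappa$.

\section{Arbitrary colorings}\label{sec arbitrary}

Fix an integer $r\geq1$ and let $n=6r^2$. For increasing $n$-tuples $a$ and $b$ of ordinals, write $a\prec b$ if $a_{i+s}<b_i$ for $s=r$ and $b_i<a_{i+s}$ for $s=r+1$, whenever $i+s<n$. In other words, the entries are ordered as
\begin{equation}\label{eq order}
a_0<\dots<a_r<b_0<a_{r+1}<b_1<\dots<a_{n-1}<b_{n-r-1}<\dots<b_{n-1}.
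\end{equation}
The symmetrization of $\prec$ is a generalized Specker graph. The next lemma is due to Erd\H{o}s and Hajnal \cite[Theorem 7.4]{EH}; see \cite{LH} for a sharper bound on $n$. We include the short proof for our value of $n$.

\begin{lemma}\label{lem specker}
The symmetrization of $\prec$ has no closed walk of odd length at most $2r+1$.
\end{lemma}
\begin{proof}
Suppose that such a walk has $p$ forward and $q$ backward steps. Reversing it if necessary, we may assume that $p>q$, so $q\leq r$. Put a marker on the entry with index $3r^2$ of the first tuple. Lower its index by $r$ at each forward step, and raise it by $r+1$ at each backward step. The index stays between $3r^2-r(2r+1)\geq0$ and $3r^2+r(r+1)<n$, and the marked ordinal increases at each step. But the walk returns to the first tuple, and the total change of the index is $q(r+1)-pr\leq q-r\leq0$.
\end{proof}

\begin{lemma}\label{lem game}
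Suppose that $(\theta_k\mid k<\kappa)$ are infinite regular cardinals and $Y=\prod_{k<\kappa}[\theta_k]^n$. Suppose that $Y=\bigcup_{\tau\in I}Y_\tau$, and that ordinals $k_\tau<\kappa$ are given with $|\{\tau\mid k_\tau\leq k\}|<\theta_k$ for all $k<\kappa$. Then there are $\tau\in I$ and $a,b\in Y_\tau$ such that $a(k)\prec b(k)$ for all $k\geq k_\tau$.
\end{lemma}
\begin{proof}
Identify $a\in Y$ with a pointwise increasing tuple $(a_0,\dots,a_{n-1})$ of elements of $\Pi=\prod_k\theta_k$. For $\tau\in I$, consider the following game. In round $i<n$, player I plays $u_i\in\Pi$ and player II answers with $a_i\in\Pi$. Player II wins if $(a_0,\dots,a_{n-1})\in Y_\tau$ and $a_i(k)>u_i(k)$ for all $i<n$ and $k\geq k_\tau$. This game has finite length, so it is determined.

Suppose that I has a winning strategy for every $\tau$. Play against all these strategies at once. In round $i$ they give moves $u_i^\tau$. Choose $a_i(k)<\theta_k$ above all earlier $a_{i'}(k)$ and above $u_i^\tau(k)$ for all $\tau$ with $k_\tau\leq k$. The resulting tuple lies in some $Y_\tau$ and defeats the strategy for $\tau$.

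Hence II has a winning strategy for some $\tau$. Use it in two plays that produce $a$ and $b$, with the rounds interleaved in the order \eqref{eq order}. After an arbitrary first move, let I always copy the most recent move that II made in either play. Then $a$ and $b$ are as required.
\end{proof}

\begin{theorem}\label{thm girth}
For each $r\geq1$, there is a closed graph on $\tk$ with no $\kappa$-coloring and no odd cycle of length at most $2r+1$. Hence for any finitely many graphs without $\kappa$-colorings, there is a closed graph on $\tk$ without a $\kappa$-coloring that receives no homomorphism from any of them.
\end{theorem}
\begin{proof}
If $\kappa$ is inaccessible, let $D=\{0\}$ and recursively choose infinite regular $\theta_k<\kappa$ larger than the size of $\bigcup_{m\leq k}\prod_{i<m}[\theta_i]^n$. Otherwise let $D=\kappa$ and $\theta_k=\kappa$ for all $k$. Define $Y$ as in Lemma \ref{lem game}, and give
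\[ Z=Y\times{}^\kappa D=\prod_{k<\kappa}([\theta_k]^n\times D) \]
the topology generated by initial segments. In both cases, the $k$-th factor injects into ${}^{\gamma_k}2$ for some $\gamma_k<\kappa$. By concatenation, $Z$ is homeomorphic to a closed subset of $\tk$, so it suffices to find a graph on $Z$.

Suppose that $(a,d),(b,e)\in Z$ first differ at $m$. Join them if $a(k)\prec b(k)$ for all $k\geq\max\{m,d(m),e(m)\}$, or $b(k)\prec a(k)$ for all these $k$. The bound is locally constant off the diagonal, so the graph is closed. For large $k$, the $k$-th coordinates of a cycle form a closed walk as in Lemma \ref{lem specker}. Hence there are no odd cycles of length at most $2r+1$. Given $c\colon Z\to\kappa$, we find an edge on which $c$ is constant.

Suppose that $\kappa$ is inaccessible, and identify $Z$ with $Y$. For each initial segment $\tau$ of successor length $i+1$ of an element of $Y$, let $Y_\tau=\{a\in Y\mid\tau\subseteq a,\ c(a)=i\}$ and $k_\tau=i+1$. Lemma \ref{lem game} applies by the choice of the $\theta_k$. It gives $a,b\in Y_\tau$ that first differ at $k_\tau$ and are adjacent.

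Suppose that $\kappa$ is not inaccessible. For each $a\in Y$, the Baire category theorem gives $i<\kappa$ and $t\in{}^{<\kappa}\kappa$ such that $\{d\mid c(a,d)=i\}$ is dense in $N_t$. Put $a$ into $Y_\tau$ for $\tau=(i,t,a\res\lh(t))$. There are at most $\kappa$ such triples, so we can choose $\tau\mapsto k_\tau$ injective. Take $\tau=(i,t,s)$ and $a,b\in Y_\tau$ as in Lemma \ref{lem game}. By density, there are $d\supseteq t\cat\langle k_\tau\rangle$ and $e\supseteq t\cat\langle k_\tau+1\rangle$ with $c(a,d)=c(b,e)=i$. The points $(a,d)$ and $(b,e)$ first differ at $\lh(t)$ and are adjacent.

For the last statement, note that a graph without a $\kappa$-coloring is not bipartite and thus has an odd cycle. The image of this cycle under a homomorphism contains an odd cycle of at most the same length. So it suffices to choose $r$ large enough.
\end{proof}

\section{Open questions}

The proof of Theorem \ref{thm least} uses the Woodin property for a single definable set. Theorem \ref{thm L} rules out the Levy collapse over $L$, but we have not determined the consistency strength.

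\begin{question}
What is the consistency strength of the existence of a least closed graph on $\kk$ that is not Borel colorable? Does it imply that $0^\sharp$ exists?
\end{question}

If $\kappa$ is weakly compact, Theorems \ref{thm least} and \ref{thm L} apply to $\kk$ but do not settle the problem for closed graphs on $\tk$. By Theorem \ref{thm matching}, a least such graph could not be a matching.

\begin{question}
Is it consistent that $\kappa$ is weakly compact and there is a least closed graph on $\tk$ that is not Borel colorable?
\end{question}

For arbitrary colorings, Theorem \ref{thm girth} excludes only finite bases.

\begin{question}
Can the closed graphs on $\tk$ without $\kappa$-colorings have a basis of size at most $\kappa$ under continuous homomorphisms?
\end{question}

\begin{thebibliography}{GLTZ26}

\bibitem[Ash86]{Ash}
Christopher J. Ash.
\newblock Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees.
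\newblock {\em Transactions of the American Mathematical Society}, 298(2):497--514, 1986.

\bibitem[CS26]{CS}
Matteo Casarosa and Philipp Schlicht.
\newblock Failure of the $G_0$-dichotomy for generalized Cantor spaces.
\newblock arXiv:2609.07450, 2026.

\bibitem[Cha26]{Ch}
Nick Chapman.
\newblock Ranked forcing and the length of generalized Borel hierarchies.
\newblock arXiv:2603.07377, 2026.

\bibitem[EH66]{EH}
Paul Erd\H{o}s and Andr\'as Hajnal.
\newblock On chromatic number of graphs and set-systems.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae}, 17:61--99, 1966.

\bibitem[GLTZ26]{GLTZ}
Noam Greenberg, Dominique Lecomte, Dan Turetsky, and Miroslav Zelen\'y.
\newblock Topology, forcing, and graph colourings.
\newblock arXiv:2604.05554, 2026.

\bibitem[HN73]{HN}
H. H. Hung and S. Negrepontis.
\newblock Spaces homeomorphic to $(2^\alpha)_\alpha$.
\newblock {\em Bulletin of the American Mathematical Society}, 79:143--146, 1973.

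\bibitem[Kan03]{Ka}
Akihiro Kanamori.
\newblock {\em The higher infinite}.
\newblock Springer, second edition, 2003.

\bibitem[KST99]{KST}
Alexander S. Kechris, S{\l}awomir Solecki, and Stevo Todor\v{c}evi\'c.
\newblock Borel chromatic numbers.
\newblock {\em Advances in Mathematics}, 141:1--44, 1999.

\bibitem[LH20]{LH}
Chris Lambie-Hanson.
\newblock Disjoint type graphs with no short odd cycles.
\newblock arXiv:2004.04189, 2020.

\bibitem[LZ16]{LZ}
Dominique Lecomte and Miroslav Zelen\'y.
\newblock Borel chromatic number of closed graphs.
\newblock {\em Fundamenta Mathematicae}, 234:163--169, 2016.

\bibitem[L\"uc12]{Lu}
Philipp L\"ucke.
\newblock $\Sigma^1_1$-definability at uncountable regular cardinals.
\newblock {\em The Journal of Symbolic Logic}, 77(3):1011--1046, 2012.

\bibitem[LMRS16]{LMS}
Philipp L\"ucke, Luca Motto Ros, and Philipp Schlicht.
\newblock The Hurewicz dichotomy for generalized Baire spaces.
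\newblock {\em Israel Journal of Mathematics}, 216(2):973--1022, 2016.

\bibitem[Ste78]{St}
John R. Steel.
\newblock Forcing with tagged trees.
\newblock {\em Annals of Mathematical Logic}, 15(1):55--74, 1978.

\bibitem[Ste84]{Ste}
Jacques Stern.
\newblock On Lusin's restricted continuum problem.
\newblock {\em Annals of Mathematics}, 120(1):7--37, 1984.

\end{thebibliography}

\end{document}
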